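\documentclass{amsart}
\usepackage{amssymb,latexsym,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Non-arithmetic manifolds with many geodesic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed non-arithmetic hyperbolic 3--manifolds of arbitrarily large volume $V$ that contain at least a constant times $V^{4/3}$ immersed totally geodesic surfaces. For $n\geq4$ and $\alpha<(n-2)(n+3)/(2n)$, we construct non-arithmetic hyperbolic $n$--manifolds of arbitrarily large finite volume $V$ that contain at least $V^{\alpha}$ maximal totally geodesic submanifolds. Thus there is no dimension $n\geq3$ in which the number of maximal totally geodesic submanifolds of a non-arithmetic hyperbolic manifold is bounded by a linear function of the volume.
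\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $M=\HH^{n}/\Gamma$ be a hyperbolic manifold of finite volume and of dimension $n\geq3$. By a \emph{geodesic submanifold} of $M$ we mean the image of a totally geodesic subspace of $\HH^{n}$, of dimension at least $2$ and at most $n-1$, on which its stabilizer in $\Gamma$ acts with finite covolume. It need not be embedded, and two geodesic submanifolds are the same if they agree as subsets of $M$. A geodesic submanifold is \emph{maximal} if it lies in none of larger dimension, and we denote by $\mathcal{N}(M)$ the number of maximal ones. When $n=3$, this is just the number of immersed totally geodesic surfaces of finite area.

If $M$ is non-arithmetic, then $\mathcal{N}(M)$ is finite \cite{BFMS}, \cite{MM}. We consider the question of whether $\mathcal{N}(M)\leq C\vol(M)$ for all non-arithmetic $M$, with $C$ depending only on $n$. The answer is negative for closed 3--manifolds:

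\begin{theorem}\label{T:Three}
There are a constant $\kappa>0$ and closed orientable non-arithmetic hyperbolic 3--manifolds $M$ of arbitrarily large volume such that
$$\mathcal{N}(M)\geq \kappa\,\vol(M)^{4/3}.$$
\end{theorem}

It is also negative in every higher dimension, with an exponent that tends to infinity with $n$:

\begin{theorem}\label{T:Higher}
Let $n\geq4$ and $0<\alpha<(n-2)(n+3)/(2n)$. There are orientable non-arithmetic hyperbolic $n$--manifolds $M$ of arbitrarily large finite volume that contain at least $\vol(M)^{\alpha}$ maximal geodesic submanifolds of dimension two.
\end{theorem}

The upper limit for $\alpha$ is $7/4$ when $n=4$, and it increases with $n$. The manifolds of Theorem \ref{T:Higher} are noncompact. We do not claim that the exponent in either theorem is optimal.

Fisher, Lafont, Miller and Stover \cite{FLMS} proved that $\mathcal{N}(M)$ is finite for a large class of hybrid manifolds, including those of Gromov and Piatetski-Shapiro \cite{GPS}. Finiteness for all closed non-arithmetic 3--manifolds is due to Margulis and Mohammadi \cite{MM}, and the general case to Bader, Fisher, Miller and Stover \cite{BFMS}. Le and Palmer \cite{LP} showed that every positive integer occurs as $\mathcal{N}(M)$ in dimension three. For 3--dimensional hybrids, Lindenstrauss and Mohammadi \cite{LM} gave an upper bound that is polynomial in the volume and other geometric data, with an exponent depending on the spectral gap.

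There are two reasons to suspect a linear bound. First, a cover of $M$ of degree $d$ has at most $d\,\mathcal{N}(M)$ maximal geodesic submanifolds, so such a bound holds among the covers of any one non-arithmetic manifold. Second, Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} proved the bound $C(n)\vol(M)$ for the \emph{finite centralizer subspaces} of a non-arithmetic $M$, that is, for the images of the fixed sets of finite subgroups of the commensurator of $\Gamma$. Their theorem leaves the other geodesic submanifolds uncounted. In our examples, these others make up all but a vanishing proportion of the maximal ones.

The examples are hybrids in the sense of \cite{GPS}. A geodesic submanifold of an arithmetic manifold survives in a hybrid if it misses the hypersurface along which the cut is made, and so the task is to make many submanifolds miss one hypersurface in a cover of small degree. We do this with a congruence of the kind that Millson \cite{Millson} used to make a hypersurface embedded. The proof of maximality in Theorem \ref{T:Higher} uses the angle rigidity argument of \cite{FLMS}.

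\section{Definitions}\label{S:Defns}

We use the hyperboloid model of $\HH^{n}$ in $\R^{n,1}$, with bilinear form $\ip{\cdot}{\cdot}$ and $q(v)=\ip{v}{v}$. For a spacelike vector $v$ we write $H_{v}=v^{\perp}\cap\HH^{n}$, and for a positive definite subspace $U$ we write $H_{U}=U^{\perp}\cap\HH^{n}$. Two distinct hyperplanes $H_{v}$ and $H_{w}$ are disjoint if $\ip{v}{w}^{2}\geq q(v)q(w)$.

\begin{remark}\label{R:Projection}
Let $q(w)=1$, and let $w_{U}$ be the orthogonal projection of $w$ to a positive definite subspace $U$. The projection of $w$ to $U^{\perp}$ has norm $1-q(w_{U})$. Therefore $H_{U}$ misses $H_{w}$ if $q(w_{U})>1$, and it crosses $H_{w}$ transversely if $q(w_{U})<1$. The crossing is orthogonal exactly when $w_{U}=0$.
\end{remark}

For an integral lattice $L$ of signature $(m,1)$, with $m\geq2$, let $\Gamma(L)$ be the group of isometries of $L$ that preserve $\HH^{m}$ and act trivially on $L/4L$. This group is torsion-free by Minkowski's lemma, and its elements have determinant one. It has finite covolume, and it is cocompact if $L$ has no nonzero isotropic vector \cite{BHC}. The same theorem shows that, if $U$ is a positive definite subspace spanned by vectors of $L$ and $\dim H_{U}\geq2$, then the stabilizer of $H_{U}$ in $\Gamma(L)$ acts on it with finite covolume.

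Fix an integral lattice $L_{0}$ of signature $(n-1,1)$ in $\R^{n,1}$, a unit vector $u$ orthogonal to it, and positive integers $\delta$ and $\delta'$ whose ratio is not the square of a rational number. Put
$$e=\sqrt{\delta}\,u,\qquad f=\sqrt{\delta'}\,u,\qquad L=L_{0}\oplus\Z e,\qquad L'=L_{0}\oplus\Z f.$$
We regard $\Delta=\Gamma(L_{0})$ as a subgroup of both $\Gamma(L)$ and $\Gamma(L')$ by letting it fix $u$. If $\gamma\in\Gamma(L)$, then $\ip{\gamma e}{e}\in\delta(1+4\Z)$. Hence either $\gamma H_{e}$ is disjoint from $H_{e}$, or $\gamma e=e$ and $\gamma\in\Delta$. It follows that $\Sigma=H_{e}/\Delta$ is a two-sided embedded hypersurface in $\HH^{n}/\Gamma$ for every finite index subgroup $\Gamma$ of $\Gamma(L)$ that contains $\Delta$. In the same way, $\Sigma$ is embedded and two-sided in $N'=\HH^{n}/\Gamma(L')$. We call the translates of $H_{e}$ by one of these groups its \emph{walls}, and the components of the complement of the walls its \emph{chambers}.

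\begin{definition}\label{D:Hybrid}
Let $\Gamma$ be as above. Cut $\HH^{n}/\Gamma$ and $N'$ along $\Sigma$, and glue the positive side of $\Sigma$ in each manifold to the negative side of $\Sigma$ in the other by the identity map. The result is the \emph{hybrid} of $\Gamma$.
\end{definition}

The hybrid is orientable and has at most two components, each of which contains a piece of both manifolds. Its volume is $\vol(\HH^{n}/\Gamma)+\vol(N')$. It is closed if $L$ and $L'$ are anisotropic.

The hybrid is complete in the noncompact case as well. To see this, consider the horoballs $\{x : |\ip{x}{z}|<\varepsilon\}$, where $z$ is a primitive isotropic vector of $L$ or of $L'$, respectively. For small $\varepsilon$, these give disjoint cusp neighborhoods in each of the two manifolds, and such a horoball meets $H_{e}$ only when $z\in L_{0}$. So the depth functions $\log(\varepsilon/|\ip{x}{z}|)$, extended by zero, agree along $\Sigma$. They combine to a proper 1--Lipschitz function on the hybrid.

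\begin{remark}\label{R:Survive}
The complement of $\Sigma$ in $\HH^{n}/\Gamma$ is an open subset of the hybrid. Consequently, distinct geodesic submanifolds of $\HH^{n}/\Gamma$ that miss $\Sigma$ are distinct geodesic submanifolds of the hybrid. At least half of the members of any finite collection of them lie in one component.
\end{remark}

\begin{remark}\label{R:Nonarithmetic}
Each component $M$ of the hybrid is non-arithmetic. This follows from two facts in \cite[1.6 and 1.7]{GPS}. Two arithmetic lattices with Zariski dense intersection meet in a subgroup of finite index in both. A complete hyperbolic manifold of finite volume, with nonempty totally geodesic boundary of finite volume, has Zariski dense fundamental group. By the second fact, we may develop $M$ so that $\pi_{1}(M)$ has Zariski dense intersection with both $\Gamma$ and $\Gamma(L')$. If $M$ were arithmetic, then $\Gamma\cap\Gamma(L')$ would be a lattice, by the first fact. But this group preserves $\Q L\cap\Q L'=\Q L_{0}$, and therefore the hyperplane $H_{e}$.
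\end{remark}

Finally, for a prime $p$ that does not divide $2\delta$, we define
$$\Gamma_{p}=\{\gamma\in\Gamma(L) : \gamma e\equiv e \bmod pL\},\qquad \Lambda_{p}=pL+\Z e.$$
The group $\Gamma_{p}$ contains $\Delta$ and preserves $\Lambda_{p}$. All of our examples are components of the hybrids of these groups.

\section{Proof of Theorem \ref{T:Three}}\label{S:Three}

The first two lemmas hold in every dimension $n\geq3$. The point of the first is that a condition imposed modulo $p$ controls inner products modulo $p^{2}$.

\begin{lemma}\label{L:Congruence}
If $v\in\Lambda_{p}$ and $\gamma\in\Gamma_{p}$, then
$$\ip{v}{\gamma e}\equiv\ip{v}{e}\equiv\ip{\gamma v}{e}\pmod{4p^{2}}.$$
\end{lemma}

\emph{Proof of \ref{L:Congruence}.} Since $p$ is odd, we have $\gamma e=e+4px$ for some $x\in L$. The equation $q(\gamma e)=q(e)$ gives $\ip{e}{x}=-2p\,q(x)$. Writing $v=py+ce$ with $y\in L$ and $c\in\Z$, we find
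$$\ip{v}{\gamma e}-\ip{v}{e}=4p^{2}\ip{y}{x}-8p^{2}c\,q(x).$$
This proves the first congruence. The second is the first applied to $\gamma^{-1}$. \hfill\fbox{\ref{L:Congruence}}\\

\begin{lemma}\label{L:Volume}
Let $M_{p}$ be any component of the hybrid of $\Gamma_{p}$. Then $\vol(M_{p})\leq Cp^{n}$, with $C$ independent of $p$, and $\vol(M_{p})\to\infty$ as $p\to\infty$.
\end{lemma}

\emph{Proof of \ref{L:Volume}.} The index of $\Gamma_{p}$ in $\Gamma(L)$ is the size of the orbit of $e$ in $L/pL$. Every element $y+te$ of this orbit, with $y\in L_{0}/pL_{0}$, satisfies $q(y)+\delta t^{2}\equiv\delta\pmod p$. There are $p^{n}$ choices of $y$, and at most two values of $t$ for each. So the index is at most $2p^{n}$, which gives the upper bound.

Now fix a ball $B$ centered at a point of $H_{e}$. Only finitely many $\gamma\in\Gamma(L)$ satisfy $\gamma B\cap B\neq\emptyset$, and only finitely many vectors $w\in\Gamma(L)e$ satisfy $H_{w}\cap B\neq\emptyset$. For large $p$, none of the resulting vectors $\gamma e$ and $w$ is congruent to $e$ modulo $pL$ unless it equals $e$. Then $H_{e}$ is the only wall of $\Gamma_{p}$ that meets $B$, and points of $B$ that are equivalent under $\Gamma_{p}$ are equivalent under $\Delta$. Thus $M_{p}$ contains a copy of the image in $\HH^{n}/\Delta$ of one of the halves of $B$. Each side of $\Sigma$ in $\HH^{n}/\Delta$ has infinite volume, and $B$ may be taken as large as we wish. \hfill\fbox{\ref{L:Volume}}\\

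\emph{Proof of \ref{T:Three}.} Let $n=3$, let $L_{0}$ be $\Z^{3}$ with the form $x_{1}^{2}+x_{2}^{2}-3x_{3}^{2}$, and let $\delta=6$ and $\delta'=15$. The forms on $L$ and $L'$ are
$$x_{1}^{2}+x_{2}^{2}-3(x_{3}^{2}-2x_{4}^{2})\qquad\text{and}\qquad x_{1}^{2}+x_{2}^{2}-3(x_{3}^{2}-5x_{4}^{2}).$$
Each of the binary forms appearing here is congruent modulo $3$ to a sum of two squares, which has no nontrivial zero modulo $3$. So every isotropic vector is divisible by $3$, and both lattices are anisotropic. The hybrids are therefore closed.

Let $\mathcal{M}$ be the set of positive squarefree integers $m\equiv-1\pmod{24}$. This set has positive density. We claim that for each $m\in\mathcal{M}$ there is a vector $y_{m}\in L_{0}$ with $q(y_{m})=-m$. The integer $-m$ is a square in $\Z_{2}$ and in $\Z_{3}$, so it is represented over these rings. For a prime $\ell\geq5$, the form is unimodular of rank three over $\Z_{\ell}$, so it represents every element of $\Z_{\ell}$. It also represents $-m$ over $\R$. Hence some form in the genus of $L_{0}$ represents $-m$ \cite[Chapter 9]{Cassels}. An indefinite integral form of rank at least three, with determinant of absolute value less than $128$, is alone in its genus \cite[Chapter 15, Section 9]{CS}. This proves the claim.

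Let $p\geq5$ be prime, and consider the pairs of integers $(c,m)$ with
\begin{equation}\label{E:Pairs}
p^{2}\leq 6c<2p^{2},\qquad p\nmid c,\qquad m\in\mathcal{M},\qquad 6m<p^{2}.
\end{equation}
For large $p$ there are at least $\kappa_{0}p^{4}$ such pairs, where $\kappa_{0}>0$ is an absolute constant. To each pair we associate the vector
$$v=v(c,m)=py_{m}+ce\in\Lambda_{p},\qquad\text{for which}\qquad q(v)=6c^{2}-p^{2}m,\quad \ip{v}{e}=6c.$$
By (\ref{E:Pairs}), we have $6c^{2}\geq p^{4}/6>p^{2}m$. So $v$ is spacelike, and $H_{v}$ projects to a closed geodesic surface $S(c,m)$ in $\HH^{3}/\Gamma_{p}$.

We first show that $S(c,m)$ misses $\Sigma$. Let $\gamma\in\Gamma_{p}$. By Lemma \ref{L:Congruence}, the integer $\ip{v}{\gamma e}$ is congruent to $6c$ modulo $4p^{2}$. Because $0<6c<2p^{2}$, its absolute value is at least $6c$. Therefore
$$\ip{v}{\gamma e}^{2}\geq36c^{2}>6(6c^{2}-p^{2}m)=q(\gamma e)\,q(v),$$
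and $H_{v}$ is disjoint from every wall.

Next we show that the surfaces are distinct. The vector $y_{m}$ is primitive because $m$ is squarefree, and $p$ does not divide $c$, so $v(c,m)$ is primitive in $L$. If $S(c,m)=S(c',m')$, then it follows that $\gamma v(c,m)=\pm v(c',m')$ for some $\gamma\in\Gamma_{p}$. Lemma \ref{L:Congruence} gives $6c\equiv\pm6c'\pmod{4p^{2}}$, and (\ref{E:Pairs}) then forces $c=c'$. The two vectors have the same norm, so $m=m'$.

By Remark \ref{R:Survive}, some component $M_{p}$ of the hybrid of $\Gamma_{p}$ contains at least $\kappa_{0}p^{4}/2$ geodesic surfaces. It is non-arithmetic by Remark \ref{R:Nonarithmetic}. By Lemma \ref{L:Volume}, its volume is at most $Cp^{3}$ and tends to infinity with $p$. \hfill\fbox{\ref{T:Three}}\\

\section{Maximal Surfaces in Higher Dimensions}\label{S:Higher}

In this section we prove Theorem \ref{T:Higher}. The argument of Section \ref{S:Three} produces about $p^{4}$ hypersurfaces, which is too few when the volume bound is $Cp^{n}$ with $n\geq4$. We use surfaces instead. These are more numerous, but they have to be shown to be maximal.

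\emph{Proof of \ref{T:Higher}.} Put $k=n-2\geq2$. Let $L_{0}=\Z^{k}\oplus\Z^{2}$, with $q(b,s,t)=|b|^{2}+s^{2}-t^{2}$, and let $\delta=1$ and $\delta'=2$. Thus $e$ is a unit vector and $f=\sqrt2\,e$.

\emph{The plan is as follows.} Each surface will be the image of a plane $H_{U}$, where $U$ is spanned by $k$ vectors of $\Lambda_{p}$. By Lemma \ref{L:Congruence}, the projections to $U$ of the normal vectors of the walls lie in a coset of a lattice. We arrange for this coset to lie just outside the unit ball, so that $H_{U}$ misses the walls while every larger proper subspace crosses a wall obliquely. A subspace of the latter kind cannot give a geodesic submanifold of the hybrid. The proof occupies four subsections.

\subsection{The choice of a coset:}\label{SS:Coset}

Let $b_{1},\dots,b_{k}$ be the standard basis of $\R^{k}$, and let $b_{0}=0$. We identify a positive definite form $Q$ on $\R^{k}$ with its matrix, and we write $\dist_{Q}$ for the distance that it defines.

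\begin{lemma}\label{L:Coset}
There is a nonempty open set $\Omega$ of pairs $(Q,\theta)$, with $Q$ positive definite and $\theta\in\R^{k}$, on which the following hold:
\begin{enumerate}
\item $Q(\xi)>1$ for every $\xi\in\theta+\Z^{k}$.
\item For every linear subspace $K$ with $0\neq K\neq\R^{k}$, there is a point $\xi\in\theta+\Z^{k}$ with $0<\dist_{Q}(\xi,K)<1$.
\item $Q(\theta-b_{1}/4)<1$.
\end{enumerate}
\end{lemma}

\emph{Proof of \ref{L:Coset}.} The points $\xi_{j}=\theta-b_{j}$, for $0\leq j\leq k$, span $\R^{k}$. Consider the two conditions
\begin{enumerate}
\item[(a)] for each line $\lambda$ through the origin, $\dist_{Q}(\xi_{j},\lambda)<1$ for some $j$;
\item[(b)] the $\xi_{i}$ are nonzero, and $\dist_{Q}(\xi_{j},\R\xi_{i})<1$ for all $i$ and $j$.
\end{enumerate}
Together they imply (2). Indeed, if $K$ contains none of the $\xi_{j}$, then we apply (a) to a line in $K$. If $K$ contains $\xi_{i}$, then we apply (b) to some $\xi_{j}$ that does not lie in $K$. The conditions (1), (3), (a) and (b) are all open: for (1) this is because $Q$ is positive definite, and for (a) it is because the space of lines is compact. So we need only one pair that satisfies all four.

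Let
$$Q_{0}(x)=\frac{k+1}{k}\left(\sum x_{i}^{2}+\Big(\sum x_{i}\Big)^{2}\right),\qquad \theta_{0}=\frac{1}{k+1}(1,\dots,1).$$
For $\nu\in\Z^{k}$, put $\nu_{0}=1-\nu_{1}-\dots-\nu_{k}$. Then
$$Q_{0}(\theta_{0}-\nu)=\frac{k+1}{k}\left(\sum_{i=0}^{k}\nu_{i}^{2}-\frac{1}{k+1}\right)\geq1.$$
For this pair, the $\xi_{j}$ are unit vectors with pairwise inner products $-1/k$. So (b) holds. No line is orthogonal to all of them, so (a) holds. The point $\theta_{0}-b_{1}/4=(3\xi_{0}+\xi_{1})/4$ lies inside the unit ball, so (3) holds. For small $\eta>0$, the pair $((1+\eta)Q_{0},\theta_{0})$ retains these three properties and also satisfies (1). \hfill\fbox{\ref{L:Coset}}\\

To a real lower triangular $k\times k$ matrix $\beta$ with positive diagonal, and a column vector $\tau\in\R^{k}$, we associate the pair
\begin{equation}\label{E:QTheta}
Q=16\,(\beta\beta^{T}+\tau\tau^{T})^{-1},\qquad \theta=(\tau+b_{1})/4.
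\end{equation}
Every pair in $\Omega$ arises in this way. For if $\tau=4\theta-b_{1}$, then (3) says that $Q(\tau)<16$. This makes $16Q^{-1}-\tau\tau^{T}$ positive definite, and we take $\beta$ to be its Cholesky factor. We can therefore fix a box $\mathcal{B}$ of pairs $(\beta,\tau)$ that (\ref{E:QTheta}) carries into $\Omega$. Here a box is a product of nondegenerate compact intervals, one for each $\beta_{ij}$ with $j\leq i$ and one for each $\tau_{i}$. We choose these intervals to have length less than one, and we choose the intervals for the diagonal entries to be pairwise disjoint.

\subsection{The surfaces:}\label{SS:Surfaces}

Let $p$ be an odd prime. Call a pair $(a,d)$, consisting of a lower triangular integer $k\times k$ matrix $a$ and a vector $d\in\Z^{k}$, \emph{admissible} if $(\beta,\tau)=(a/p,\,d/p^{2})$ lies in $\mathcal{B}$ and
\begin{equation}\label{E:Onto}
a\Z^{k}+\Z d=\Z^{k}.
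\end{equation}
Define vectors of $L_{0}$ by
$$x_{0}=\Big(0,\frac{p^{2}+1}{2},\frac{p^{2}-1}{2}\Big),\qquad y_{0}=\Big(0,\frac{p^{2}-1}{2},\frac{p^{2}+1}{2}\Big).$$
They are orthogonal, and $q(y_{0})=-p^{2}$. So $z=y_{0}+pe$ is isotropic, and $\ip{z}{e}=p$.

Fix an admissible pair, let $a_{i}$ be the $i$th row of $a$, and let $(Q,\theta)\in\Omega$ be given by (\ref{E:QTheta}). Define vectors of $\Lambda_{p}$ by
$$v_{1}=p\,(a_{1},d_{1},d_{1})+d_{1}e+pz,\qquad v_{i}=p\,(a_{i},d_{i},d_{i})+d_{i}e\quad(2\leq i\leq k).$$
Using $\ip{(a_{i},d_{i},d_{i})}{y_{0}}=-d_{i}$, we compute
\begin{equation}\label{E:Products}
\ip{v_{i}}{z}=0,\qquad \ip{v_{i}}{e}=4p^{2}\theta_{i},\qquad A:=\big(\ip{v_{i}}{v_{j}}\big)=p^{2}aa^{T}+dd^{T}=16p^{4}Q^{-1}.
\end{equation}
Hence the $v_{i}$ span a positive definite subspace $U$ of dimension $k$. The plane $H_{U}$ projects to a geodesic surface $S(a,d)$ in $\HH^{n}/\Gamma_{p}$.

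For $w\in\R^{n,1}$, put
$$\xi(w)=\frac{1}{4p^{2}}\big(\ip{v_{1}}{w},\dots,\ip{v_{k}}{w}\big)\in\R^{k}.$$
Then $\xi(w)=\xi(w_{U})$, and by (\ref{E:Products}) the map $\xi$ restricts to an isometry from $(U,q)$ to $(\R^{k},Q)$. If $w\in\Gamma_{p}e$, then $\xi(w)\in\theta+\Z^{k}$ by Lemma \ref{L:Congruence}, and so $q(w_{U})>1$ by Lemma \ref{L:Coset}(1). By Remark \ref{R:Projection}, the plane $H_{U}$ misses every wall. Thus $S(a,d)$ is a geodesic surface in a component $M$ of the hybrid of $\Gamma_{p}$.

Let $\mathcal{C}$ be the chamber of $\Gamma_{p}$ that contains $H_{U}$. We will need to know that every point of the coset comes from a wall of this chamber.

\begin{lemma}\label{L:Witness}
For each $\xi\in\theta+\Z^{k}$ there is a vector $w\in\Gamma_{p}e$ such that $\xi(w)=\xi$ and $H_{w}\subset\partial\mathcal{C}$.
\end{lemma}

\emph{Proof of \ref{L:Witness}.} By (\ref{E:Onto}), we may write $\xi-\theta=ab+td$ with $b\in\Z^{k}$ and $t\in\Z$. The vector $x=(b,0,0)+tx_{0}$ is orthogonal to $e$ and to $z$. The formula
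$$T(y)=y+4\ip{y}{z}x-4\ip{y}{x}z-8q(x)\ip{y}{z}z$$
defines a unipotent isometry of $L$ that fixes $z$ and is trivial modulo $4$. We have
$$w:=Te=e+4px-8p\,q(x)z,$$
and so $T\in\Gamma_{p}$. Since $\ip{v_{i}}{x}=p\,(ab+td)_{i}$, it follows that $\xi(w)=\theta+ab+td=\xi$.

Now place $z$ at infinity in the upper half-space model. Each $w'\in\Gamma_{p}e$ lies in $e+4pL$, so $\ip{w'}{z}\equiv p\pmod{4p}$ and $|\ip{w'}{z}|\geq p$. The walls are therefore pairwise disjoint hemispheres, and the radius of $H_{w'}$ is proportional to $1/|\ip{w'}{z}|$. The plane $H_{U}$ is vertical, so $\mathcal{C}$ is the region outside all of these hemispheres. Because $\ip{w}{z}=p$, the hemisphere $H_{w}$ has the largest possible radius. It is not enclosed by any other wall, and so it lies in $\partial\mathcal{C}$. \hfill\fbox{\ref{L:Witness}}\\

\subsection{The surfaces are maximal:}\label{SS:Maximal}

Suppose that $S(a,d)$ lies in a geodesic submanifold $F$ of $M$ with $3\leq\dim F\leq n-1$. Identify the universal cover of $M$ with $\HH^{n}$ by the developing map that is the identity on $\mathcal{C}$. Some lift $\widetilde{F}$ of $F$ contains $H_{U}$. Let $W\supset U^{\perp}$ be the linear span of $\widetilde{F}$, so that $U$ is the orthogonal sum of the nonzero subspaces $W^{\perp}$ and $U\cap W$.

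Apply Lemma \ref{L:Coset}(2) to $K=\xi(U\cap W)$, and then apply Lemma \ref{L:Witness}. We obtain $w=\gamma e$, with $\gamma\in\Gamma_{p}$ and $H_{w}\subset\partial\mathcal{C}$, whose projection to $W^{\perp}$ has length $\dist_{Q}(\xi(w),K)\in(0,1)$. By Remark \ref{R:Projection},
\begin{equation}\label{E:Oblique}
\widetilde{F}\text{ crosses }H_{w}\text{ transversely, and }w\notin W.
\end{equation}
This contradicts the angle rigidity of hybrids discovered in \cite{FLMS}. We give the proof in the case at hand.

In the universal cover of $M$, the region on the other side of $H_{w}$ from $\mathcal{C}$ is the image $\mathcal{C}'$ under $\gamma$ of a chamber of $\Gamma(L')$. Put $V_{0}=\gamma(\Q L_{0})$. The stabilizers of $\mathcal{C}$ and $\mathcal{C}'$ in $\pi_{1}(M)$ preserve, respectively, the rational vector spaces
$$V=\Q L=V_{0}\oplus\Q w\qquad\text{and}\qquad V'=\gamma(\Q L')=V_{0}\oplus\Q\sqrt2\,w.$$

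Let $\Theta$ be the subgroup of $\pi_{1}(M)$ that preserves both $\widetilde{F}$ and $\mathcal{C}$. We claim that no proper $\Theta$--invariant subspace of $W$ contains a timelike vector. The region $R=\widetilde{F}\cap\mathcal{C}$ has finite volume modulo $\Theta$, and it is bounded by disjoint hyperplanes of $\widetilde{F}$. There is at least one such hyperplane, by (\ref{E:Oblique}). There are then at least two, because a half-space has infinite volume modulo any discrete group that preserves it. Each of them covers a component of the intersection of $F$ with a gluing hypersurface. Such a component has finite volume: it is compact away from the cusps of $M$, and in the cusps it consists of cones on compact flat manifolds of dimension $\dim F-2\geq1$. So the limit set of $\Theta$ contains the ideal boundaries of two distinct hyperplanes of $\widetilde{F}$, and these span $W$. An invariant subspace that contains a timelike vector contains the limit set, and the claim follows. The same argument applies to the subgroup $\Theta'$ that preserves both $\widetilde{F}$ and $\mathcal{C}'$.

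By the claim, $W$ is spanned by the $\Theta$--translates of $U^{\perp}$. So $W$ is spanned by vectors of $V$, and therefore $W_{0}=W\cap w^{\perp}$ is spanned by vectors of $V_{0}$. The subspace $W_{0}$ contains a timelike vector, by (\ref{E:Oblique}), and so its $\Theta'$--translates span $W$. Hence $W$ is also spanned by vectors of $V'$. Since $W\neq W_{0}$, there are $y,y'\in V_{0}$ with
$$y+w\in W\qquad\text{and}\qquad y'+\sqrt2\,w\in W.$$
Then $y'-\sqrt2\,y\in W_{0}$. Because $W_{0}$ is spanned by vectors of $V_{0}$ and $\sqrt2$ is irrational, we must have $y\in W_{0}$. This gives $w\in W$, contrary to (\ref{E:Oblique}). So $S(a,d)$ is maximal in $M$.

\subsection{The number of surfaces:}\label{SS:Count}

We first count the admissible pairs for large $p$. In what follows, the implied constants depend only on $\mathcal{B}$. Choose each diagonal entry $a_{ii}$ to be a prime. By the prime number theorem there are $\gg p/\log p$ choices for each, and these primes are distinct by the choice of $\mathcal{B}$. There are $\gg p$ choices for each entry below the diagonal.

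With $a$ chosen, condition (\ref{E:Onto}) can be checked modulo each prime $\ell$. It is automatic unless $\ell$ is one of the $a_{ii}$. In that case $a$ has rank $k-1$ modulo $\ell$, and the condition is that $d$ avoid one hyperplane modulo $\ell$. The coordinates of $d$ range over intervals of length comparable to $p^{2}$, while $\ell$ is comparable to $p$. So the excluded vectors $d$ make up a proportion $O(1/p)$ of the whole. The number of admissible pairs is therefore
\begin{equation}\label{E:Count}
\gg\frac{p^{k(k+1)/2+2k}}{(\log p)^{k}}=\frac{p^{(n-2)(n+3)/2}}{(\log p)^{n-2}}.
\end{equation}

It remains to bound the number of pairs that give the same surface. We observe that $v_{1},\dots,v_{k}$ is a basis of $U\cap\Lambda_{p}$. Indeed, as in the proof of Lemma \ref{L:Witness}, condition (\ref{E:Onto}) provides for each $j$ a vector $x\in L_{0}$ with $\ip{v_{j}}{x}=p$ and $\ip{v_{i}}{x}=0$ for $i\neq j$. Since $\ip{\Lambda_{p}}{L_{0}}\subset p\Z$, the coefficient of $v_{j}$ in any vector of $U\cap\Lambda_{p}$ is an integer.

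Fix an admissible pair $(a',d')$, with associated data $v'_{i}$, $U'$, $A'$ and $\theta'$. If $S(a,d)=S(a',d')$, then $\gamma U=U'$ for some $\gamma\in\Gamma_{p}$. Because $\gamma$ preserves $\Lambda_{p}$, there is an integer matrix $g$ with $\gamma v_{i}=\sum_{j}g_{ij}v'_{j}$. By (\ref{E:Products}) and Lemma \ref{L:Congruence},
$$A=gA'g^{T}\qquad\text{and}\qquad\theta\equiv g\theta'\pmod{\Z^{k}}.$$
The matrices $p^{-4}A$ and $p^{-4}A'$ lie in a fixed compact set of positive definite matrices, so $g$ belongs to a finite set that does not depend on $p$. Moreover, $g$ determines $(a,d)$. It determines $\theta$, and thus $d$, because the sides of $\mathcal{B}$ have length less than one. It then determines $aa^{T}=p^{-2}(A-dd^{T})$, and this determines the triangular matrix $a$ by the uniqueness of the Cholesky factor.

So the lower bound (\ref{E:Count}) also holds for the number of distinct surfaces $S(a,d)$. At least half of them lie in one component $M_{p}$ of the hybrid of $\Gamma_{p}$, and they are maximal there by Subsection \ref{SS:Maximal}. This component is non-arithmetic by Remark \ref{R:Nonarithmetic}. By Lemma \ref{L:Volume}, its volume tends to infinity and $\vol(M_{p})^{\alpha}\leq C^{\alpha}p^{n\alpha}$. Since $n\alpha<(n-2)(n+3)/2$, the number of these surfaces in $M_{p}$ exceeds $\vol(M_{p})^{\alpha}$ for all large $p$. \hfill\fbox{\ref{T:Higher}}\\

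\noindent\emph{Summary.} In each of the following cases, and for every large prime $p$, some component of the hybrid of $\Gamma_{p}$ is a non-arithmetic manifold of volume $O(p^{n})$ with the stated property.
\begin{enumerate}
\item $n=3$, with $L_{0}$ given by $x_{1}^{2}+x_{2}^{2}-3x_{3}^{2}$ and $(\delta,\delta')=(6,15)$. The manifold is closed and contains $\gg p^{4}$ geodesic surfaces.
\item $n\geq4$, with $L_{0}$ given by $x_{1}^{2}+\dots+x_{n-1}^{2}-x_{n}^{2}$ and $(\delta,\delta')=(1,2)$. The manifold has cusps and contains $\gg p^{(n-2)(n+3)/2}(\log p)^{2-n}$ maximal geodesic surfaces.
\end{enumerate}
For $n\geq4$, these examples do not decide whether a linear bound holds for closed manifolds, or whether one holds when only hypersurfaces are counted.

\begin{thebibliography}{99}

\bibitem{BFMS}
U.~Bader, D.~Fisher, N.~Miller and M.~Stover, \emph{Arithmeticity, superrigidity, and totally geodesic submanifolds}, Ann. of Math. (2) \textbf{193} (2021), 837--861.

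\bibitem{BBKS}
M.~Belolipetsky, N.~Bogachev, A.~Kolpakov and L.~Slavich, \emph{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

\bibitem{BHC}
A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem{Cassels}
J.~W.~S. Cassels, \emph{Rational quadratic forms}, Academic Press, London, 1978.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, New York, 1999.

\bibitem{FLMS}
D.~Fisher, J.-F. Lafont, N.~Miller and M.~Stover, \emph{Finiteness of maximal geodesic submanifolds in hyperbolic hybrids}, J. Eur. Math. Soc. \textbf{23} (2021), 3591--3623.

\bibitem{GPS}
M.~Gromov and I.~Piatetski-Shapiro, \emph{Non-arithmetic groups in Lobachevsky spaces}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{66} (1988), 93--103.

\bibitem{LP}
K.~Le and R.~Palmer, \emph{Totally geodesic surfaces in twist knot complements}, Pacific J. Math. \textbf{319} (2022), 153--179.

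\bibitem{LM}
E.~Lindenstrauss and A.~Mohammadi, \emph{Polynomial effective density in quotients of $\mathbb{H}^{3}$ and $\mathbb{H}^{2}\times\mathbb{H}^{2}$}, Invent. Math. \textbf{231} (2023), 1141--1237.

\bibitem{MM}
G.~Margulis and A.~Mohammadi, \emph{Arithmeticity of hyperbolic 3-manifolds containing infinitely many totally geodesic surfaces}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1188--1219.

\bibitem{Millson}
J.~J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. (2) \textbf{104} (1976), 235--247.

\end{thebibliography}

\end{document}
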